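\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Langlands duality of $H_3^+$ WZNW correlation functions at arbitrary isospin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giribet, Nakayama and Nicol\'as realized the level duality $k-2\to(k-2)^{-1}$ of the $H_3^+$ WZNW model in the Hamiltonian reduction limit, where the isospin variables go to zero. We remove this restriction. For generic level and spins, the full $n$-point function on the sphere at the dual level is a linear transform of a single $n$-point function at level $k$, taken at the same insertion points. For even $n$ the transform rescales every $2j+1$ by $(k-2)^{-1}$, and so preserves the physical spectrum. For odd $n$ one spin acquires an extra shift. The transform is a series, convergent at arbitrary isospin, whose coefficients are built from the null vector equations. The main step is to recover a single-valued correlation function with degenerate fields from its vacuum channel by a finite sum of monodromies. This also extends the shift equations of the Liouville structure constants to all $n$-point functions.
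\end{abstract}

\section{Introduction}

Liouville field theory (LFT) and the $H_3^+$ Wess-Zumino-Novikov-Witten (WZNW) model are the two basic examples of conformal field theory with a continuous spectrum. The first is invariant under inversion of its coupling, $b\to b^{-1}$. In the second, where $b^{-2}=k-2$, the same inversion changes the level and the central charge, so it connects two different theories. This is the Langlands level duality.

Our aim is to express the correlation functions of one of these two WZNW models in terms of those of the other, at arbitrary values of the isospin variables. We first recall what is known.

\subsection{The $H_3^+$--Liouville correspondence}

Building on Stoyanovsky's relation between the Knizhnik-Zamolodchikov (KZ) and Belavin-Polyakov-Zamolodchikov (BPZ) equations \cite{S}, Ribault and Teschner wrote every $H_3^+$ $n$-point function on the sphere as a Liouville correlation function with $n-2$ additional degenerate fields $V_{-1/2b}$ \cite{RT}. The positions of these fields encode the isospin variables $\mu_i$. We call this the SRT formula. It was extended to spectral flowed sectors in \cite{R} and to higher genus in \cite{HS}, and a probabilistic construction was given in \cite{GKR}.

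At the dual level the SRT formula contains $V_{-b/2}$ in place of $V_{-1/2b}$. The two WZNW correlation functions thus correspond to different observables of LFT, and Liouville self-duality does not equate them.

\subsection{Langlands duality and correlation functions}

Giribet, Nakayama and Nicol\'as \cite{GNN} obtained identities between the two levels in situations where the degenerate fields disappear. One is the limit $\mu_i\to0$, in which each degenerate field fuses with a generic one. The other is maximal violation of the winding number. In both cases the two sides reduce to one Liouville $n$-point function, and nothing is said about finite $\mu_i$.

There are related results for chiral blocks. Furlan, Ganchev, Paunov and Petkova \cite{FGPP} generated KZ solutions by applying differential operators to minimal model blocks, and noted that the same blocks generate solutions at both levels. Teschner \cite{T10} described LFT as interpolating between the two WZNW models, with degenerate fields acting as quantum Hecke modifications; see also \cite{GT}. Recently Banerjee, Haghighat and Sun \cite{BHS} gave an exact duality for an irregular chiral system, which exchanges a spin $1/2$ insertion with a separated variable. To our knowledge, no earlier formula takes one full correlation function of generic fields to one full correlation function at the dual level, at finite $\mu_i$.

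We obtain such a formula by annihilating the fields $V_{-1/2b}$ in pairs and creating the fields $V_{-b/2}$ in pairs. Creating and transporting a pair is the familiar idea behind Verlinde loop operators \cite{V,AGGTV,DGOT}. The difficulty is that pair creation produces only the vacuum channel, whereas a correlation function contains all channels. We show that the missing channels are supplied by a universal finite sum of monodromies.

\subsection{Overview}

In section 2 we state the duality and the published results on which it rests. In section 3 we solve the BPZ equations by convergent series of differential operators. In section 4 we recover a single-valued solution from its vacuum channel. In section 5 we prove the duality and give two further consequences. Section 6 contains remarks and open questions. Two analytic lemmas are proved in the appendices.

\section{Level duality at arbitrary isospin}

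Let $\kappa=k-2=b^{-2}>0$ and $Q=b+b^{-1}$. A tilde denotes quantities at the dual level, so $\tilde\kappa=\kappa^{-1}$ and $\tilde b=b^{-1}$. For $n\geq3$ we write
\[
\Omega_k(j|\mu|z)=\Big\langle\prod_{i=1}^n\Phi_{j_i}(\mu_i|z_i)\Big\rangle_k
\]
in the conventions of \cite{RT}. We assume that the correlation functions are finite at the spins considered, and that
\begin{equation}
2\kappa,\ 2\kappa^{-1}\notin\Z,\qquad
2j_i+1\notin\Z+\kappa\Z,\qquad
\sum_{i=1}^n\pm(2j_i+1)\notin\Z+\kappa\Z
\label{generic}
\end{equation}
for all choices of signs. For physical spins $j_i=-\frac12+i\rho_i$, the conditions on the spins only say that no $\rho_i$ and no sum $\sum\pm\rho_i$ vanishes. The dual spins are
\begin{equation}
2\tilde j_i+1=\frac{2j_i+1}{\kappa},\qquad
\text{except that}\quad \tilde j_n+1=\frac{j_n+1}{\kappa}\quad\text{if $n$ is odd}.
\label{spins}
\end{equation}
They satisfy (\ref{generic}) at the dual level. Our result is the following.

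\begin{theorem}
The correlation functions at the two levels are related by
\begin{equation}
\Omega_{\tilde k}(\tilde j|\tilde\mu|z)=
\Lambda\,\tilde{\mathcal N}\,\delta^{(2)}\Big(\sum_i\tilde\mu_i\Big)\,|\tilde\Theta|^2
\sum_{\nu,\nu'\in\Z_{\geq0}^n}\tilde K_{\nu\nu'}(\tilde y|z)\,
\partial_z^{\nu}\partial_{\bar z}^{\nu'}\big(\mathcal R_k\Omega_k\big)(z).
\label{main}
\end{equation}
The series converges absolutely whenever the separated variables $\tilde y_a$ are finite and distinct from each other and from the $z_i$. The right hand side involves $\Omega_k(j|\cdot|z)$ only at the given configuration $z$. Exchanging $k$ and $\tilde k$ gives the inverse relation.
\end{theorem}

The elementary factors $\mathcal N$, $\Theta$, $\Lambda$, the variables $y_a$ and the linear map $\mathcal R_k$ are defined in the rest of this section. The coefficients $K_{\nu\nu'}$ are constructed in sections 3--5 from the BPZ operators and the constants (\ref{C}). Their construction uses no correlation function.

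\subsection{The SRT formula and Liouville theory}

Denote by
\[
F_m(\alpha|y|z)=\Big\langle\prod_{i=1}^nV_{\alpha_i}(z_i)\prod_{a=1}^mV_{-\frac1{2b}}(y_a)\Big\rangle,
\qquad G_b(\alpha|z)=F_0(\alpha|z),
\]
the correlation functions of LFT with coupling $b$ and cosmological constant $b^2/\pi^2$. The SRT formula, eqs.~(3.1)--(3.4) of \cite{RT}, reads
\begin{equation}
\Omega_k(j|\mu|z)=\mathcal N\,\delta^{(2)}\Big(\sum_i\mu_i\Big)\,|\Theta|^2\,F_{n-2}(\alpha|y|z),
\qquad \alpha_i=\frac Q2+b\Big(j_i+\frac12\Big),
\label{SRT}
\end{equation}
where $\mathcal N=\frac\pi2(-\pi)^{-n}b$ and
\[
\sum_i\frac{\mu_i}{t-z_i}=u\,\frac{\prod_a(t-y_a)}{\prod_i(t-z_i)},\qquad
\Theta=u\left(\frac{\prod_{i<l}(z_i-z_l)\prod_{a<c}(y_a-y_c)}{\prod_{i,a}(z_i-y_a)}\right)^{\kappa/2}.
\]

Besides (\ref{SRT}), we take as given three standard properties of LFT \cite{ZZ,T01,RT}. We put $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, $\omega_b=(b^2\gamma(b^2)/\pi)^{1/b}$ and $\Delta_\alpha=\alpha(Q-\alpha)$.

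\medskip\noindent
(L1) At distinct points, $F_m$ is real-analytic, single-valued and symmetric in the $y_a$. It obeys the global Ward identities, the BPZ equations
\begin{equation}
\Big[\frac1\kappa\,\partial_{y_a}^2+\sum_{x\neq y_a}\Big(\frac{\partial_x}{y_a-x}+\frac{\Delta_x}{(y_a-x)^2}\Big)\Big]F_m=0,
\label{BPZ}
\end{equation}
and their antiholomorphic counterparts. Here $x$ runs over the other insertion points and $\Delta_x$ is the dimension of the field at $x$.

\medskip\noindent
(L2) With $w=y-x$, the operator product expansion of the degenerate field is
\[
V_{-\frac1{2b}}(y)V_\alpha(x)=|w|^{\frac{2\alpha}b}\big(V_{\alpha-\frac1{2b}}(x)+\cdots\big)
+C(\alpha)\,|w|^{\frac{2(Q-\alpha)}b}\big(V_{\alpha+\frac1{2b}}(x)+\cdots\big).
\]
The dots stand for descendants, $V_0$ is the identity, and
\begin{equation}
C(\alpha)=\omega_b^{1/b}\,\kappa^2\,\frac{\gamma(2\alpha/b-1-\kappa)}{\gamma(2\alpha/b)}.
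\label{C}
\end{equation}

\noindent
(L3) The function $\omega_b^{\sum_i\alpha_i-Q}\,G_b(\alpha|z)$ is invariant under $b\to b^{-1}$.

\medskip
Everything else is derived below.

\subsection{Reduction to the vacuum channel}

The holomorphic exponents in (L2) are
\begin{equation}
\begin{aligned}
&\lambda_i^\pm=\tfrac12(1+\kappa)\pm\big(j_i+\tfrac12\big)&&\text{at }y_a=z_i,\\
&\lambda_f=-\tfrac12\kappa,\qquad\lambda_v=1+\tfrac32\kappa&&\text{at }y_a=y_c.
\end{aligned}
\label{exponents}
\end{equation}
The exponent $\lambda_f$ belongs to the fused field $V_{-1/b}$, and $\lambda_v$ to the vacuum. By (\ref{generic}), the two exponents of a pair never differ by an integer. Hence the coefficient $[F]_{w,\lambda}$ of $|w|^{2\lambda}$ in the expansion of $F$ at $w=0$ is well defined, and
\begin{equation}
[F_m]_{y_1-y_2,\lambda_v}=C_0\,F_{m-2},\qquad
C_0=C\big(-\tfrac1{2b}\big)=\omega_b^{1/b}\kappa^2\,\frac{\gamma(-1-2\kappa)}{\gamma(-\kappa)}.
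\label{vac}
\end{equation}
The constant $C_0$ is finite and nonzero.

We now define $\mathcal R_k$. Remove the factor $\mathcal N\delta^{(2)}(\sum\mu_i)|\Theta|^2$ from $\Omega_k$. Apply $C_0^{-1}[\,\cdot\,]_{y_a-y_{a+1},\lambda_v}$ for $a=1,3,\dots$, until at most one separated variable remains. If one remains, apply $[\,\cdot\,]_{y-z_n,\lambda_n^+}$. For even $n$, this extracts the singularity of $\Omega_k$ at the locus where all zeros of $\sum_i\mu_i/(t-z_i)$ are double. By (L2),
\begin{equation}
\mathcal R_k\Omega_k=G_b(\hat\alpha|z),
\label{red}
\end{equation}
where $\hat\alpha_i=\alpha_i$, except that $\hat\alpha_n=\alpha_n-\frac1{2b}=b(j_n+1)$ for odd $n$.

The rule (\ref{spins}) is precisely the condition that $\hat\alpha$ be the same at both levels. So (L3) gives
\begin{equation}
\mathcal R_{\tilde k}\Omega_{\tilde k}=\Lambda\,\mathcal R_k\Omega_k,\qquad
\Lambda=(\omega_{1/b}/\omega_b)^{Q-\sum_i\hat\alpha_i}.
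\label{reduced}
\end{equation}
This identity is of the same kind as those of \cite{GNN}. To prove (\ref{main}) we must invert $\mathcal R_{\tilde k}$. We do so at an arbitrary level, and drop the tildes until section 5.2.

\section{Solutions of the BPZ equations}

In this section all functions are holomorphic, and they may depend on additional parameters. Let $\mathcal S_m$ be the space of germs, at a configuration of distinct points, of solutions of the $m$ equations (\ref{BPZ}) and the global Ward identities. This space is in general infinite dimensional, so we need estimates in place of the usual theory of Fuchsian equations.

\subsection{Series solutions}

Single out one degenerate field and write its position as $y=x+w$. We consider two cases: either $x$ is another insertion point, or it is a fixed regular point. Let $\xi$ denote the positions of all insertions other than $y$, and put $\theta=w\partial_w$ at fixed $\xi$. The BPZ equation of the field at $y$ becomes
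\begin{equation}
(\theta-\lambda)(\theta-\lambda')F=-\kappa\sum_{p\geq1}w^pL_{-p}F,
\label{local}
\end{equation}
where
\[
L_{-p}=\sum_{x'\neq x,y}\Big(\frac{(p-1)\Delta_{x'}}{(x'-x)^p}-\frac{\partial_{x'}}{(x'-x)^{p-1}}\Big),\qquad p\geq2.
\]
At an insertion point, $L_{-1}=\partial_x$ and $\{\lambda,\lambda'\}$ is one of the pairs (\ref{exponents}). At a regular point, $L_{-1}=0$ and $\{\lambda,\lambda'\}=\{0,1\}$.

For any function $f(\xi)$, equation (\ref{local}) has the series solution
\begin{equation}
U_\lambda f=w^\lambda\sum_{N\geq0}w^ND_Nf,\qquad
D_N=\sum_{p_1+\dots+p_q=N}\frac{(-\kappa)^q\,L_{-p_q}\cdots L_{-p_1}}{\prod_{l=1}^qN_l(N_l+\lambda-\lambda')}.
\label{series}
\end{equation}
Here $D_0=1$, $N_l=p_1+\dots+p_l$, and the sum runs over ordered partitions of $N$ of any length $q$. At a regular point, terms with some $p_l=1$ are omitted. Indeed, (\ref{series}) solves the recursion
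\[
N(N+\lambda-\lambda')D_N=-\kappa\sum_{p=1}^NL_{-p}D_{N-p},
\]
which is the standard one for degenerate fusion \cite{BDIZ}. At an insertion point, it is the only solution of the form $w^\lambda(f+O(w))$.

For example, if $x$ is a degenerate insertion and $f$ does not depend on $x$, the vacuum channel is
\[
U_{\lambda_v}f=w^{\lambda_v}\Big(1-\frac{\kappa\,w^2}{2(3+2\kappa)}L_{-2}+\cdots\Big)f.
\]
The coefficient of $w^2L_{-2}$ equals $2\Delta_{-1/2b}/c$, with $c=1+6Q^2$, as it should.

\begin{lemma}\label{est}
Let $P$ be a closed polydisc in $\xi$, and let $P'$ be the concentric polydisc with radii smaller by $\delta\leq1$. Let $R$ be smaller than the distance from $x$ to every $x'$, throughout $P$. In the supremum norms,
\[
\|D_Nf\|_{P'}\leq R^{-N}e^{c_1\sqrt{N/\delta}}\,\|f\|_P,
\]
with $c_1$ independent of $N$, $\delta$ and $f$.
\end{lemma}

The proof is in Appendix A. The series (\ref{series}) therefore converges for $|w|<R$, however small $P$ is. Operators of infinite order with this locality property are known from Sato's treatment of theta functions \cite{SKK}.

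\subsection{Transport and fusion channels}

At a regular point, the Taylor series of any solution is $U_0f_0+U_1f_1$, where $f_0,f_1$ are the values of $F,\partial_wF$ at $w=0$. By Lemma \ref{est} it converges up to the nearest insertion. Any path of configurations $y$ can be decomposed into finitely many such moves of one point at a time. Hence every element of $\mathcal S_m$ continues analytically along every such path, at fixed $z$. Permutations of the $y_a$ preserve the equations, so the braid group of $m$ points in $\mathbb C\setminus\{z_i\}$ acts on $\mathcal S_m$.

Near an insertion point we have the following, proved in Appendix B.

\begin{lemma}\label{chan}
Every germ of a solution of (\ref{local}) at a point with $0<|w|<R$ is uniquely of the form $F=U_\lambda f_\lambda+U_{\lambda'}f_{\lambda'}$, with $f_\lambda,f_{\lambda'}$ holomorphic in $\xi$. Moreover $f_\lambda=W_\lambda F$, where $W_\lambda$ is the convergent series of differential operators (\ref{W}).
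\end{lemma}

Call a linear map of germs \emph{bounded} if every neighborhood of the source point has a corresponding neighborhood of the target point such that the map is bounded in the two supremum norms. The maps $U_\lambda$ and $W_\lambda$ are bounded. Transport along a given path is a finite composition of the maps $F\mapsto U_0f_0+U_1f_1$, followed by a relabeling in the case of a braid. In this form it is defined and bounded on all germs, whether or not they are solutions. None of these maps moves the base point $z$.

\section{Monodromy and the vacuum channel}

\subsection{The monodromy algebra}

Let $m\geq2$. Place the $y_a$ in a small disc $D$ containing no $z_i$, with $y_1$ close to $y_2$. Let $B_D$ be the group of braids inside $D$, generated by the exchanges $\sigma_1,\dots,\sigma_{m-1}$. Let $M_i$ take $y_1$ counterclockwise around $z_i$, using disjoint tails outside $D$. Let $T\in B_D$ take $y_1$ around all the other $y_a$. We number the tails so that $TM_1\cdots M_n$ is a large circle. The following relations hold on $\mathcal S_m$.

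\medskip\noindent
(i) By Lemma \ref{chan}, $(M_i-t_i^+)(M_i-t_i^-)=0$, with distinct roots $t_i^\pm=e^{2\pi i\lambda_i^\pm}$. The corresponding projectors are
\[
\pi_i^\pm=\frac{M_i-t_i^\mp}{t_i^\pm-t_i^\mp}.
\]

\noindent
(ii) We have $(\sigma_1-s_f)(\sigma_1-s_v)=0$, where $s_f=e^{i\pi\lambda_f}$ and $s_v=e^{i\pi\lambda_v}$. To see this, decompose $F\in\mathcal S_m$ at $y_1=y_2$ by Lemma \ref{chan}. The two terms are eigenvectors of $\sigma_1^2$ with distinct eigenvalues, so each lies in $\mathcal S_m$. The exchange can be performed at arbitrarily small $w$. It turns $U_\lambda f$ into a solution of the form $w^\lambda(e^{i\pi\lambda}f+O(w))$, which must be $e^{i\pi\lambda}U_\lambda f$. The projector on the vacuum channel is therefore
\[
e=\frac{\sigma_1-s_f}{s_v-s_f}.
\]

\noindent
(iii) For $i\neq l$ there is $g\in B_D$ such that $[M_i,\,gM_lg^{-1}]=0$. Indeed, $M_l$ is conjugate under $B_D$ to a loop of $y_2$ around $z_l$ that is disjoint from the loop $M_i$.

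\medskip\noindent
(iv) We have $TM_1\cdots M_n=t_\infty$, where $t_\infty=e^{2\pi i\lambda_v}$. The system of BPZ equations and Ward identities is M\"obius covariant, so $y_1=\infty$ is a regular point in another frame. Thus $y_1^{2\Delta_{-1/2b}}F$ is holomorphic there, and $-2\Delta_{-1/2b}=\lambda_v$.

\medskip
Relations of this form define the generalized double affine Hecke algebras of \cite{EGO}. We only need the following elementary consequence, a variant of the familiar determinant obstruction to reducible monodromy.

\subsection{Resolving the identity}

\begin{proposition}\label{unit}
There are finitely many linear combinations of braids $A_r,B_r$, depending only on $m$, $\kappa$ and the spins, such that on $\mathcal S_m$
\begin{equation}
1=\sum_rA_r\,e\,B_r.
\label{one}
\end{equation}
\end{proposition}

\begin{proof}
Let $I$ be the two-sided ideal generated by $e$. Let $\chi$ be the character of $B_D$ with $\chi(\sigma_a)=s_f$. We have $\sigma_1^{\pm1}-s_f^{\pm1}=(s_v^{\pm1}-s_f^{\pm1})e$, and all $\sigma_a$ are conjugate. Hence $g-\chi(g)\in I$ for every $g\in B_D$. With $g$ as in (iii),
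\begin{equation}
[M_i,M_l]=\big[M_i,\ [M_l,\,g-\chi(g)]\,g^{-1}\big]\in I.
\label{comm}
\end{equation}

For $\epsilon\in\{\pm\}^n$ put
\[
\pi^\epsilon=\pi_1^{\epsilon_1}\cdots\pi_n^{\epsilon_n},\qquad
t_\epsilon=\chi(T)\prod_it_i^{\epsilon_i},\qquad\chi(T)=s_f^{2(m-1)}.
\]
Multiply $\pi^\epsilon$ by relation (iv), and move each $M_i$ to the right until it meets $\pi_i^{\epsilon_i}$. This gives $(t_\infty-t_\epsilon)\pi^\epsilon=Y_\epsilon$, where
\begin{align*}
Y_\epsilon={}&\big(T-\chi(T)\big)M_1\cdots M_n\,\pi^\epsilon\\
&+\chi(T)\sum_{i=2}^n\Big(\prod_{l>i}t_l^{\epsilon_l}\Big)M_1\cdots M_{i-1}
\big[M_i,\pi_1^{\epsilon_1}\cdots\pi_{i-1}^{\epsilon_{i-1}}\big]\pi_i^{\epsilon_i}\cdots\pi_n^{\epsilon_n}.
\end{align*}
Each $\pi_l^\pm$ is linear in $M_l$, so (\ref{comm}) writes $Y_\epsilon$ as an explicit element of $I$.

By (\ref{exponents}), the equality $t_\epsilon=t_\infty$ would imply
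\[
\sum_i\epsilon_i(2j_i+1)\in2\Z-n+(m+2-n)\kappa,
\]
which (\ref{generic}) excludes. Since $\sum_\epsilon\pi^\epsilon=1$, we obtain
\[
1=\sum_\epsilon\frac{Y_\epsilon}{t_\infty-t_\epsilon},
\]
and this has the form (\ref{one}).
\end{proof}

\subsection{Single-valued solutions}

Let $F$ be any function with the properties (L1). Near the base configuration it extends to a holomorphic function of the independent variables $(y,z)$ and $(\bar y,\bar z)$. By section 3.2, it can be continued in $y$ and in $\bar y$ separately. Write $g\otimes1$ for the action of a braid on $y$, and $1\otimes\bar g$ for the action of the conjugate path on $\bar y$. These two actions commute.

Single-valuedness and symmetry say that $(g\otimes\bar g)F=F$. For $B=\sum c_g\,g$, define $B^*=\sum c_g\,\bar g^{-1}$, with the same coefficients. Then $(B\otimes1)F=(1\otimes B^*)F$, and (\ref{one}) gives
\begin{equation}
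F=\sum_r(A_r\,e\,B_r\otimes1)F=\mathcal K_m\,(e\otimes1)F,\qquad
\mathcal K_m=\sum_rA_r\otimes B_r^*.
\label{K}
\end{equation}
Thus every single-valued solution is recovered from its vacuum channel by the same finite sum of monodromies.

It remains to identify that channel. Apply Lemma \ref{chan} in both $w$ and $\bar w$, near any insertion point. This writes $F$ as a sum of four terms $(U_\lambda\otimes\bar U_{\lambda'})f_{\lambda\lambda'}$, where $\lambda$ and $\lambda'$ now range independently over the two exponents. Under a full turn of $w$, the two terms with $\lambda\neq\lambda'$ acquire a nontrivial factor, so they vanish. The other two have coefficients
\begin{equation}
f_{\lambda\lambda}=[F]_{w,\lambda}=(W_\lambda\otimes\bar W_\lambda)F.
\label{extract}
\end{equation}
For $F=F_m$ and $w=y_1-y_2$, equations (\ref{vac}) and (\ref{K}) now give
\begin{equation}
F_m=C_0\,\mathcal K_m\,\big(U_{\lambda_v}\otimes\bar U_{\lambda_v}\big)F_{m-2}.
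\label{step}
\end{equation}
On the right, $F_{m-2}$ is regarded as a function of $(y_2,\dots,y_m,z)$ that does not depend on $y_2$.

\section{Inverting the reduction}

\subsection{Reconstructing the degenerate insertions}

For a given $m$, put $\hat\alpha=\alpha$ if $m$ is even. If $m$ is odd, let $\hat\alpha$ be $\alpha$ with $\alpha_n$ replaced by $\alpha_n-\frac1{2b}$. For $m=n-2$ this agrees with section 2.2.

\begin{proposition}\label{recon}
At every configuration of distinct points,
\begin{equation}
F_m(\alpha|y|z)=\sum_{\nu,\nu'}K_{\nu\nu'}(y|z)\,\partial_z^\nu\partial_{\bar z}^{\nu'}G_b(\hat\alpha|z).
\label{inverse}
\end{equation}
The coefficients are given by (\ref{coeff}) below. For every $\delta>0$ there is a constant $c_\delta$, depending on the configuration, such that
\[
|K_{\nu\nu'}|\leq c_\delta\,\frac{\delta^{|\nu|+|\nu'|}}{\nu!\,\nu'!}.
\]
In particular, the series converges absolutely.
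\end{proposition}

\begin{proof}
For even $m$, iterate (\ref{step}) starting from $F_0=G_b(\alpha)$. Between steps, transport the result to the next base configuration.

For odd $m$ we start from $F_1(\alpha)$, which we obtain as follows. The shift of $\alpha_n$ changes $2j_n+1$ by $-\kappa$, so it preserves (\ref{generic}). Therefore (\ref{step}) produces $F_2(\hat\alpha)$ from $G_b(\hat\alpha)$. Transport $y_2$ close to $z_n$. By (L2) and (\ref{extract}),
\begin{equation}
F_1(\alpha)=C(\hat\alpha_n)^{-1}\big(W_\lambda\otimes\bar W_\lambda\big)F_2(\hat\alpha),
\qquad w=y_2-z_n,\quad\lambda=\frac{Q-\hat\alpha_n}b.
\label{odd}
\end{equation}
The constant $C(\hat\alpha_n)$ is proportional to $\gamma(2j_n+1-\kappa)/\gamma(2j_n+2)$, which is finite and nonzero. We then iterate (\ref{step}) as before.

In both cases, we finally transport $y$ and $\bar y$ to the desired configuration and evaluate there. The whole procedure is a finite sum of finite compositions of bounded maps. It therefore defines a linear functional $\mathcal T$ on all germs at $(z,\bar z)$, with
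\[
\mathcal T\big(G_b(\hat\alpha)\big)=F_m(\alpha|y|z),\qquad|\mathcal T(f)|\leq c_\delta\|f\|_\delta,
\]
where $\|f\|_\delta$ is the supremum on the polydisc of radius $\delta$. Denoting the variables of the germ by $\zeta,\bar\zeta$, we set
\begin{equation}
K_{\nu\nu'}(y|z)=\mathcal T\left(\frac{(\zeta-z)^\nu(\bar\zeta-\bar z)^{\nu'}}{\nu!\,\nu'!}\right).
\label{coeff}
\end{equation}
The bound on $K_{\nu\nu'}$ follows. The Taylor series of $G_b$ converges uniformly on some polydisc, so $\mathcal T$ can be applied to it term by term. This gives (\ref{inverse}). Taking $\delta$ smaller than the radius of that polydisc gives absolute convergence.
\end{proof}

\subsection{Realizing the level duality}

We can now prove the Theorem. Write (\ref{SRT}) at level $\tilde k$, and insert Proposition \ref{recon} with $m=n-2$ and coupling $\tilde b$. By (\ref{red}) and (\ref{reduced}), the function $G_{\tilde b}(\hat\alpha)$ that appears equals $\Lambda\mathcal R_k\Omega_k$. This is (\ref{main}), with the stated convergence. The assumptions are symmetric in the two levels, so the inverse relation holds too.

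It remains to eliminate the $z$-derivatives. The expansions defining $\mathcal R_k$ converge locally uniformly in $z$, so extracting their coefficients commutes with derivatives in $z$ and $\bar z$ at fixed $y$. Such a derivative differs from the derivative at fixed $\mu$ by a vector field in $\mu$ or $\bar\mu$. At fixed $\mu$, the KZ equations replace it by a Gaudin Hamiltonian, which is a differential operator in $\mu$ or $\bar\mu$ \cite{RT}. Each term of (\ref{main}) is thus obtained from $\Omega_k$ at the single configuration $z$, by applying a differential operator of finite order in the isospin variables and extracting a coefficient. This completes the proof.

For the four-point function the construction has only one step. Before expanding in derivatives, it reads
\[
\Omega_{\tilde k}=\Lambda\,\tilde{\mathcal N}\,\delta^{(2)}\Big(\sum_i\tilde\mu_i\Big)|\tilde\Theta|^2\,
\frac{\tilde C_0}{C_0}\;\tilde{\mathcal K}_2\big(\tilde U_{\tilde\lambda_v}\otimes\bar{\tilde U}_{\tilde\lambda_v}\big)
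\left[\frac{\Omega_k}{\mathcal N\delta^{(2)}(\sum_i\mu_i)|\Theta|^2}\right]_{y_1-y_2,\lambda_v}.
\]
All four spins may be physical on both sides.

\subsection{Shift equations and spectral flow}

Proposition \ref{recon} also has a consequence within LFT. Construct $F_2(\alpha)$ from $G_b(\alpha)$, and use (\ref{extract}) to fuse the two degenerate fields with the fields at $z_i$ and $z_l$, where $i=l$ is allowed. The constants (\ref{C}) that occur are finite and nonzero by (\ref{generic}). Writing $\mathbf e_i$ for the $i$-th unit vector, we obtain, for independent signs,
\begin{equation}
G_b\Big(\alpha\pm\frac{\mathbf e_i}{2b}\pm\frac{\mathbf e_l}{2b}\,\Big|\,z\Big)
=\sum_{\nu,\nu'}S_{\nu\nu'}(z)\,\partial_z^\nu\partial_{\bar z}^{\nu'}G_b(\alpha|z).
\label{shift}
\end{equation}
The coefficients $S_{\nu\nu'}$ are defined as in (\ref{coeff}) and obey the same bounds. By (L3) there is a similar equation with shifts $b/2$.

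For $n=3$ the Ward identities fix the $z$-dependence, and (\ref{shift}) becomes a shift equation for the structure constants, of the type used in \cite{T95}. For larger $n$, it says that the germ of one correlation function at one point determines the shifted correlation functions, with no reference to a conformal block decomposition.

Finally, according to \cite{R}, correlation functions that violate winding conservation by $\Delta\omega$ units are integrals of $F_{n-2-\Delta\omega}$ against products of powers. Proposition \ref{recon} holds for every $m$. It therefore gives the integrand of any such sector at level $\tilde k$ in terms of one function $\Omega_k$, with the spins matched by equality of $\hat\alpha$.

\section{Discussion and outlook}

We have extended the level duality of \cite{GNN} from the Hamiltonian reduction limit to the full dependence on the isospin variables. The extension rests on (\ref{K}), which shows that single-valuedness ties every fusion channel of the degenerate fields to the vacuum channel. Liouville self-duality enters only once, in (\ref{reduced}), for correlation functions without degenerate fields.

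The result has three limitations. First, the coefficients in (\ref{main}) are given by convergent series and a finite sum over braids, and we have no closed form for them. They depend on the choice of paths and of the decomposition (\ref{one}), although the sum in (\ref{main}) does not.

Second, (\ref{main}) is a statement about correlation functions. Equation (\ref{K}) applies to any solution with the properties (L1), but we do not claim that the further single-valued solutions studied in \cite{GT} have single-valued duals.

Third, we have not treated the resonant values excluded in (\ref{generic}). These include the pair $k=4$, $\tilde k=5/2$ singled out in \cite{GNN}, where one should expect logarithms.

It would be interesting to extend the argument to higher genus. The formula of \cite{HS} contains $n+2g-2$ degenerate fields, a number with the same parity as $n$. One would need the analogue of Proposition \ref{unit} for surface braid groups, and of Lemma \ref{est} with derivatives in the moduli.

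\appendix

\section{Convergence of the series}

We prove Lemma \ref{est}. Since $R$ is strictly smaller than all distances $|x'-x|$ on $P$, the coefficients of the first order operator $L_{-p}$ are bounded there by a constant times $R^{-p}$.

Consider a term of (\ref{series}) with $q$ factors. Pass from $P$ to $P'$ through $q$ nested polydiscs, losing $\delta/q$ in radius at each step. Cauchy's inequality gives
\[
\|L_{-p_q}\cdots L_{-p_1}f\|_{P'}\leq R^{-N}\Big(\frac{c_2\,q}\delta\Big)^q\|f\|_P.
\]
None of the denominators that occur vanishes, so $|N_l(N_l+\lambda-\lambda')|\geq c_3N_l^2\geq c_3l^2$ for some $c_3>0$. Their product is at least $c_3^q(q!)^2$.

There are $\binom{N-1}{q-1}\leq N^q/q!$ ordered partitions of length $q$. Using $q^q\leq\exp(q)\,q!$, we find
\[
\|D_Nf\|_{P'}\leq R^{-N}\sum_{q\geq0}\frac{(c_4N/\delta)^q}{(q!)^2}\,\|f\|_P
\leq R^{-N}\exp\big(2\sqrt{c_4N/\delta}\,\big)\|f\|_P.
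\]
This proves the lemma. The argument does not depend on the order of the factors $L_{-p}$ or on the sign of $\lambda-\lambda'$.

\section{Completeness of the fusion channels}

We prove Lemma \ref{chan}, where $\lambda-\lambda'\notin\Z$. Write $\mathcal L=-\kappa\sum_pw^pL_{-p}$ for the operator on the right of (\ref{local}). Define $E_\lambda=w^{-\lambda}\sum_Nw^NE_N$ by
\[
E_0=1,\qquad N(N-\lambda+\lambda')E_N=-\kappa\sum_{p=1}^NE_{N-p}L_{-p}.
\]
This series converges for $0<|w|<R$ by Appendix A, and it solves the adjoint equation $(\theta+\lambda)(\theta+\lambda')E_\lambda=E_\lambda\mathcal L$. Put
\begin{equation}
W_\lambda F=\frac1{\lambda-\lambda'}\Big(E_\lambda\,\theta F-\big((\theta+\lambda+\lambda')E_\lambda\big)F\Big),
\label{W}
\end{equation}
and define $W_{\lambda'}$ by exchanging $\lambda$ and $\lambda'$.

If $F$ solves (\ref{local}), then
\[
(\lambda-\lambda')\,\theta(W_\lambda F)=E_\lambda(\mathcal L-\lambda\lambda')F-(E_\lambda\mathcal L-\lambda\lambda'E_\lambda)F=0.
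\]
So $W_\lambda F$ does not depend on $w$. Now $W_\lambda U_\lambda f$ is a power series in $w$ with constant term $f$, and hence equals $f$. Similarly, $W_\lambda U_{\lambda'}f$ is $w^{\lambda'-\lambda}$ times a power series, and hence vanishes. This proves uniqueness.

For existence, let $\mathcal U$ be the $2\times2$ matrix of operators sending $(f,f')$ to $(F,\theta F)$, where $F=U_\lambda f+U_{\lambda'}f'$. Let $\mathcal W$ be the matrix (\ref{W}) sending $(F,\theta F)$ to $(W_\lambda F,W_{\lambda'}F)$. We have shown that $\mathcal W\mathcal U=1$.

With $d=\mathrm{diag}(w^\lambda,w^{\lambda'})$, both $\mathcal Ud^{-1}$ and $d\,\mathcal W$ are power series in $w$ whose coefficients are matrices of differential operators. The constant term of $\mathcal Ud^{-1}$ is the invertible matrix $\left(\begin{smallmatrix}1&1\\ \lambda&\lambda'\end{smallmatrix}\right)$. Its left inverse $d\,\mathcal W$ is therefore also a right inverse, so $\mathcal U\mathcal W=1$ as formal series.

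Applying the estimate of Appendix A twice, the double series $\mathcal U\mathcal W$ converges absolutely on holomorphic functions of $\xi$, at each fixed $w$ with $0<|w|<R$. The identity thus holds on functions. For a solution $F$ it reads $F=U_\lambda W_\lambda F+U_{\lambda'}W_{\lambda'}F$, which proves the lemma.

\end{document}
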